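\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title{Can a viscous mean field game connect two arbitrary probability measures?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the second-order mean field game system
\[
\left\{\begin{aligned}
-u_t-\nu\Delta u+\tfrac12|\nabla u|^2&=f(m)+g(x)\\
m_t-\nu\Delta m-\nabla\cdot(m\nabla u)&=0
\end{aligned}\right.
\]
on the torus of dimension $d\ge1$, with $\nu>0$ and a nondecreasing coupling of power-type growth, such as $f(m)=m^\alpha$ with any $\alpha>0$. The planning problem prescribes $m$ at $t=0$ and $t=T$, and is known to be solvable for regular positive densities. We show that it has a smooth solution for \emph{every} pair of probability measures, even when the associated cost is infinite. The solution is unique if $f$ grows at most like $m^{2/d}$, and also if $f(m)=m^\alpha$ and both measures have finite support. The main tool is a Li--Yau inequality for the system whose constant depends neither on the data nor on the viscosity.
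\end{abstract}

\section{Introduction}

Mean field games describe equilibria among a continuum of agents, each of whom reacts to the distribution of the others (cf.\ \cite{HMC}, \cite{LL}). In the planning problem, introduced by Lions \cite{Lions}, one prescribes the initial and the final distribution and looks for an equilibrium that joins them. Noise makes densities smooth and positive, and a congestion cost penalizes concentration, so both effects work against singular distributions. This raises the question of which pairs of distributions can be joined when both are present.

We answer it for the system
\begin{equation}\label{mfg}
\left\{\begin{aligned}
-u_t-\nu\Delta u+\tfrac12|\nabla u|^2&=f(m)+g(x)&&\text{on }\T\times(0,T)\\
m_t-\nu\Delta m-\nabla\cdot(m\nabla u)&=0&&\text{on }\T\times(0,T)
\end{aligned}\right.
\end{equation}
with $\T=\R^d/\mathbb Z^d$, $\nu,T>0$ and $g\in C^\infty(\T)$. The coupling $f\in C^0([0,\infty))\cap C^\infty((0,\infty))$ is assumed to satisfy, for some $0<a\le b$,
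\begin{equation}\label{F}
f(s)>0\ \text{ and }\ 0\le sf'(s)\le bf(s)\ \text{ for } s>0,\qquad sf'(s)\ge af(s)\ \text{ for } s\ge1 .
\end{equation}
A \emph{classical solution} is a pair of functions in $C^\infty(\T\times(0,T))$ that solves \eqref{mfg} with $m>0$ and $\int_{\T}m(\cdot,t)=1$. This notion contains no assumption on the behavior as $t\searrow0$ or $t\nearrow T$.

\paragraph{Prior work.}
For $\nu>0$ and smooth positive marginals, Lions \cite{Lions} constructed smooth solutions of the planning problem with quadratic Hamiltonian. Porretta \cite{Por13,Por14} obtained weak solutions for more general Hamiltonians of quadratic growth, again with regular positive marginals. The Hopf--Cole transformation of \eqref{mfg} is used in \cite{CLLP} and \cite{Gueant}, and the link with entropy minimization is described in \cite{BCDN}.

More is known for $\nu=0$. Weak solutions for marginals in Lebesgue spaces were constructed in \cite{GMST} and \cite{OPS}. Lavenant and Santambrogio \cite{LS} proved that congestion makes the density bounded at interior times, and Porretta \cite{Por23} extended this by means of displacement convexity (cf.\ also \cite{GS}). These $L^\infty$ estimates do not cover positive viscosity.

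The closest results on singular marginals are one-dimensional. For $f(m)=m$, Lions and Souganidis \cite{LSoug} join two Dirac masses in the inviscid system. In their viscous approximation one of the two constraints is replaced by a penalization, because a square integrable drift cannot steer a diffusion into a point. Cardaliaguet, Munoz and Porretta \cite{CMP} treat the inviscid system with $f(m)=m^\alpha$ and a Dirac initial datum. For $\alpha\ge2$ they prove uniqueness among solutions with prescribed self-similar behavior. To our knowledge, the viscous planning problem with a local coupling and general marginals has not been solved in any dimension.

\paragraph{Main results.}
Our first theorem shows that the marginals need not be restricted at all.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $\nu,T>0$ and $g\in C^\infty(\T)$, and let $f$ satisfy \eqref{F}. Then for all Borel probability measures $m_0,m_T$ on $\T$ there is a classical solution of \eqref{mfg} with
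\begin{equation}\label{traces}
m(\cdot,t)\rightharpoonup m_0\ \text{ as }t\searrow0\qquad\text{and}\qquad m(\cdot,t)\rightharpoonup m_T\ \text{ as }t\nearrow T
\end{equation}
weakly as measures. Conversely, every classical solution satisfies \eqref{traces} for some such pair.

The classical solution satisfying \eqref{traces} is unique, up to adding a constant to $u$, in each of the following cases:
\begin{enumerate}
\item[(a)] $f(s)\le A(1+s^{2/d})$ for some $A>0$ and all $s\ge 0$;
\item[(b)] $f(s)=s^\alpha$ with any $\alpha>0$, and $m_0$ and $m_T$ have finite support.
\end{enumerate}
\end{theorem}

As for the Brownian bridge, the drift need not be square integrable up to the endpoints, so there is no conflict with the obstruction noted in \cite{LSoug}. We do not decide whether uniqueness holds for all measures when $f$ grows faster than $s^{2/d}$.

Theorem \ref{thm:main} rests on the following estimate. It combines an inequality of Li--Yau type \cite{LY} with the regularizing effect of \cite{LS}, which it extends to all viscosities for couplings as in \eqref{F}. Throughout the paper,
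\[
\tau=\tau(t):=\min\{t,T-t,1\}.
\]

\begin{theorem}\label{thm:LY}
Let $f$ satisfy \eqref{F}. There is $C>0$, depending only on $d$, $a$, $b$ and an upper bound for $\|\Delta g\|_\infty$, such that every classical solution of \eqref{mfg} satisfies
\begin{equation}\label{LY}
\max\big\{f(m),\ f(m)+\nu\Delta u,\ f(m)-\nu\Delta(u+2\nu\log m)\big\}\le C\Big(f(\lambda)+\frac{1}{\lambda^{2/d}\tau^{2}}+\frac\nu\tau\Big)
\end{equation}
on $\T\times(0,T)$ for all $\lambda\ge1$. If $f(s)=s^\alpha$, then also
\begin{equation}\label{smoothing}
m\le C\Big(1+\min\big\{(\nu\tau)^{-\frac d2},\ \tau^{-\frac{2d}{2+d\alpha}}\big\}\Big).
\end{equation}
\end{theorem}

For each fixed $\nu$, the rate in \eqref{smoothing} as $t\searrow0$ is attained when $m_0$ is a Dirac mass (see the end of Section \ref{sec:cont}).

\paragraph{Approach.}
System \eqref{mfg} is equivalent to a backward and a forward Hamilton--Jacobi equation, each of which has its own Li--Yau quantity. In Section \ref{sec:coop} we show that these two quantities solve a \emph{cooperative} system whose source terms have the right sign. In Section \ref{sec:apriori} we test this system with weight $m$ above a time-dependent level. The error caused by moving the level is absorbed by the cooperative term where the density is large, and by the Bochner term where it is small. A De Giorgi--Stampacchia iteration then proves Theorem \ref{thm:LY}, using nothing about the solution except its mass.

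Section \ref{sec:cont} derives interior compactness and a time-integrable bound on the flux. In Section \ref{sec:constr} the former yields a limit of approximate solutions and the latter shows that the limit keeps its measure-valued data. The same two steps are used by Heihoff \cite{Hei} for a chemotaxis system. Section \ref{sec:unique} reduces uniqueness to showing that two solutions approach each other in $L^1$ at the endpoints, and verifies this in cases (a) and (b).

\section{A cooperative system for two Li--Yau quantities}\label{sec:coop}

From now on $f$ satisfies \eqref{F}, and spatial integrals extend over the torus. Adding a constant to $g$ only changes $u$ by a linear function of $t$, so we assume $g\ge0$.

For a classical solution we set
\[
\ell:=\log m,\qquad w:=u+2\nu\ell,\qquad \gamma:=mf'(m)\ge0 .
\]
A direct computation gives
\begin{equation}\label{weq}
-w_t+\nu\Delta w+\tfrac12|\nabla w|^2=f(m)+g,\qquad m_t+\nu\Delta m-\nabla\cdot(m\nabla w)=0 .
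\end{equation}
Hence $(-w,m)(\cdot,T-t)$ is again a classical solution; we call this \emph{time reversal}. Moreover, $\phi:=e^{w/2\nu}$ and $\psi:=e^{-u/2\nu}$ satisfy $m=\phi\psi$, and \eqref{mfg} is equivalent to
\begin{equation}\label{HC}
\phi_t-\nu\Delta\phi+\frac{V}{2\nu}\phi=0,\qquad-\psi_t-\nu\Delta\psi+\frac{V}{2\nu}\psi=0
\end{equation}
with $V=f(\phi\psi)+g$. The quantities to be estimated are
\begin{equation}\label{yz}
\begin{aligned}
y&:=f(m)+\nu\Delta u=-u_t+\tfrac12|\nabla u|^2-g,\\
z&:=f(m)-\nu\Delta w=-w_t+\tfrac12|\nabla w|^2-g .
\end{aligned}
\end{equation}
We also introduce $L:=-\partial_t-\nu\Delta+\nabla u\cdot\nabla$ and $L':=\partial_t-\nu\Delta-\nabla w\cdot\nabla$. The two equations for $m$ show that, for smooth $h$,
\begin{equation}\label{dual}
\int m\,Lh=-\ddt\int mh\qquad\text{and}\qquad\int m\,L'h=\ddt\int mh .
\end{equation}

\begin{lemma}\label{lem:coop}
Every classical solution satisfies
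\begin{align*}
Ly+\frac{\gamma}{2\nu}(y-z)&=-\nu|D^2u|^2-\nu\gamma|\nabla\ell|^2+\nu\Delta g,\\
L'z+\frac{\gamma}{2\nu}(z-y)&=-\nu|D^2w|^2-\nu\gamma|\nabla\ell|^2+\nu\Delta g .
\end{align*}
\end{lemma}
\begin{proof}
Differentiating the equation for $u$, we find
\[
Lu_t=\gamma\ell_t,\qquad L\big(\tfrac12|\nabla u|^2\big)=\nabla u\cdot(\gamma\nabla\ell+\nabla g)-\nu|D^2u|^2 .
\]
Since $Lg=-\nu\Delta g+\nabla u\cdot\nabla g$, it follows that
\[
Ly=\gamma(-\ell_t+\nabla u\cdot\nabla\ell)-\nu|D^2u|^2+\nu\Delta g .
\]
The equation for $m$ and the identity $y-z=\nu\Delta(u+w)$ give
\[
-\ell_t+\nabla u\cdot\nabla\ell=-\Delta u-\nu\Delta\ell-\nu|\nabla\ell|^2=-\frac{y-z}{2\nu}-\nu|\nabla\ell|^2 .
\]
This proves the first identity. Time reversal exchanges $y$ and $z$ and gives the second.
\end{proof}

The function $M(t):=\max_{x\in\T}\max\{y(x,t),z(x,t)\}$ controls the density in two ways.

\begin{lemma}\label{lem:density}
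Every classical solution satisfies
\[
f(m(\cdot,t))\le M(t)\qquad\text{and}\qquad m(\cdot,t)\le C(d)\Big(1+\big(M(t)/\nu^2\big)^{d/2}\Big).
\]
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{sum}
y+z=2f(m)-2\nu^2\Delta\ell .
\end{equation}
Evaluating this at a maximum point of $m(\cdot,t)$ gives the first claim. It also gives $\Delta m\ge m\Delta\ell\ge-\nu^{-2}Mm$, and hence $m\le e^{\sigma M/\nu^2}e^{\sigma\Delta}m$ for all $\sigma>0$. We take $\sigma=\nu^2/M$ and use that the heat kernel of $\T$ is at most $C(d)(1+\sigma^{-d/2})$.
\end{proof}

\section{A priori estimates up to $t=0$ and $t=T$}\label{sec:apriori}

The central step is to show that a sufficiently large bound on a time interval improves at its midpoint. For fixed $\lambda\ge1$ we write
\[
H(s):=f(\lambda)+\lambda^{-2/d}s^{-2}+\nu s^{-1}.
\]

\begin{lemma}\label{lem:growth}
Let $\|\Delta g\|_\infty\le G$. There is $C_0=C_0(d,a,b,G)$ such that the following holds for every classical solution. If $0<s\le1$, $[t_0-s,t_0+s]\subset(0,T)$ and
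\[
N:=\max_{|t-t_0|\le s}M(t)\ge C_0H(s),
\]
then $M(t_0)\le\frac34N$.
\end{lemma}
\begin{proof}
Here $C$ denotes constants that depend only on $d,a,b,G$. The number $C_0\ge8$ will be enlarged finitely many times.

\emph{Step 1: Normalization.} Define $\Lambda>\lambda$ by $f(\Lambda)=N$. Since $f(\Lambda)\le(\Lambda/\lambda)^bf(\lambda)$, we have $\Lambda\ge C_0^{1/b}\lambda$. For $|t-t_0|\le s$, Lemma \ref{lem:density} gives $m\le\Lambda$. Where $f(m)>N/8$ we have $m>1$, so \eqref{F} yields $m\ge8^{-1/a}\Lambda$ and $\gamma\ge af(m)$ there.

We pass to the variables $x/(\sqrt Ns)$ and $(t-t_0)/s$, and replace
\[
u,\ m,\ f,\ g,\ \nu\qquad\text{by}\qquad\frac u{Ns},\ \ \frac m\Lambda,\ \ \frac{f(\Lambda\,\cdot)}N,\ \ \frac gN,\ \ \frac\nu{Ns},
\]
keeping the old names. This preserves \eqref{mfg} and Lemma \ref{lem:coop}, and divides $y$, $z$ and $\gamma$ by $N$. We now work on $\mathbb T'\times[-1,1]$ for a dilated torus $\mathbb T'$, where
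\begin{equation}\label{norm1}
\begin{gathered}
y,\ z,\ m,\ f(m)\le1,\qquad\gamma\le b,\qquad\Delta g\le G,\qquad\nu\le1/C_0,\\
m\ge8^{-1/a}\ \text{ and }\ \gamma\ge af(m)\quad\text{on }\{f(m)>\tfrac18\}.
\end{gathered}
\end{equation}
The new density has mass $\Lambda^{-1}(Ns^2)^{-d/2}\le C_0^{-d/2}$ and mean value $\Lambda^{-1}\le C_0^{-1/b}$. For large $C_0$ we therefore have, at every time,
\begin{equation}\label{norm2}
\big|\{f(m(\cdot,t))>\tfrac18\}\big|\le\min\big\{8^{1/a}C_0^{-d/2},\ \tfrac12|\mathbb T'|\big\}.
\end{equation}

\emph{Step 2: An energy inequality.} For $k\ge\frac12$ let
\[
Y:=(y-k-t^2)_+,\qquad Z:=(z-k-t^2)_+,\qquad S:=\{f(m)\le\tfrac14\},\qquad A_k:=\{Y+Z>0\}\setminus S .
\]
Then $Y+Z\le1$, and $Y=Z=0$ at $t=\pm1$. Lemma \ref{lem:coop} and \eqref{dual} give
\begin{align}
-\frac12\ddt\int mY^2+\int m\Big[\nu|\nabla Y|^2+\nu Y\big(|D^2u|^2+\gamma|\nabla\ell|^2\big)+\frac\gamma{2\nu}Y(y-z)\Big]&=\int mY(\nu\Delta g+2t),\label{EY}\\
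\frac12\ddt\int mZ^2+\int m\Big[\nu|\nabla Z|^2+\nu Z\big(|D^2w|^2+\gamma|\nabla\ell|^2\big)+\frac\gamma{2\nu}Z(z-y)\Big]&=\int mZ(\nu\Delta g-2t).\label{EZ}
\end{align}
On $S\cap\{Y>0\}$ we have $\nu\Delta u=y-f(m)\ge\frac14$, and so $|D^2u|^2\ge(16d\nu^2)^{-1}$. The same bound holds for $|D^2w|^2$ on $S\cap\{Z>0\}$. Furthermore, $(Y-Z)(y-z)\ge(Y-Z)^2$. We add \eqref{EY} and \eqref{EZ}, integrate over $(-1,1)$ and divide by $\nu$. This shows that
\[
\mathcal E:=\iint m\Big[|\nabla Y|^2+|\nabla Z|^2+(Y+Z)\gamma|\nabla\ell|^2+\frac{\gamma(Y-Z)^2}{2\nu^2}+\frac{(Y+Z)\mathbf 1_S}{16d\nu^2}\Big]
\]
satisfies
\[
\mathcal E\le\iint m\Big[\frac2\nu|Y-Z|+G(Y+Z)\Big].
\]
On $S$, the last bracket is at most $(Y+Z)/(32d\nu^2)$ if $C_0$ is large. Outside $S$ we have $\gamma\ge a/4$, and Young's inequality bounds the bracket by
\[
\frac{\gamma(Y-Z)^2}{4\nu^2}+\Big(\frac{16}a+G\Big)\mathbf 1_{A_k}.
\]
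Thus $\mathcal E\le\frac12\mathcal E+C|A_k|$. Consequently,
\begin{equation}\label{cacc}
\mathcal E\le C|A_k|\qquad\text{and}\qquad\iint m(Y+Z)\le|A_k|+16d\nu^2\mathcal E\le C|A_k| .
\end{equation}
Next we integrate \eqref{EY} over $(t,1)$ and use
\[
\frac\gamma{2\nu}Y(z-y)\le\frac\gamma{2\nu}Y|Y-Z|\le\frac{\gamma(Y-Z)^2}{4\nu^2}+\frac b4Y .
\]
Treating \eqref{EZ} on $(-1,t)$ in the same way, we deduce from \eqref{cacc} that
\begin{equation}\label{supt}
\sup_{|t|\le1}\int m(Y^2+Z^2)\le C|A_k| .
\end{equation}

\emph{Step 3: Iteration.} Let $\chi:=\min\{1,(8f(m)-1)_+\}$ and $U:=\chi\,(Y+Z)$. The function $\chi$ equals $1$ outside $S$, vanishes where $f(m)\le\frac18$, and satisfies $|\nabla\chi|\le8\gamma|\nabla\ell|$. By \eqref{norm1}, \eqref{cacc} and \eqref{supt},
\[
\sup_{|t|\le1}\int U^2+\iint|\nabla U|^2\le C|A_k| .
\]
By \eqref{norm2}, $U(\cdot,t)$ vanishes on at least half of $\mathbb T'$. For such functions the Gagliardo--Nirenberg and Poincar\'e inequalities give
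\[
\int U^{2+4/d}\le C(d)\int|\nabla U|^2\,\Big(\int U^2\Big)^{2/d}.
\]
This inequality is invariant under dilations, so its constant does not depend on the size of $\mathbb T'$. As $U>h-k$ on $A_h$ for $h>k$, we arrive at
\[
|A_h|\le C(h-k)^{-2-4/d}|A_k|^{1+2/d}\qquad\text{for all }h>k\ge\tfrac12 .
\]
By Stampacchia's lemma \cite[Ch.\ II, Lemma B.1]{KS}, this recursion forces $|A_k|=0$ for $k\ge\frac12+C|A_{1/2}|^{1/(d+2)}$. In view of \eqref{norm2}, we get $|A_{3/4}|=0$ once $C_0$ is large. Then \eqref{supt} with $k=\frac34$ shows that $y,z\le\frac34+t^2$ everywhere, and $t=0$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LY}]
Fix $t_0\in(0,T)$ and put $s_j:=(\sqrt3/2)^j\,\tau(t_0)/8$ for $j\ge0$. Then $\sum_js_j<\tau(t_0)$ and $H(s_{j+1})\le\frac43H(s_j)$. If $M(t_j)\ge C_0H(s_j)$, Lemma \ref{lem:growth} provides $t_{j+1}$ with
\[
|t_{j+1}-t_j|\le s_j\qquad\text{and}\qquad M(t_{j+1})\ge\tfrac43M(t_j)\ge C_0H(s_{j+1}).
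\]
Hence $M(t_0)\ge C_0H(s_0)$ would make the continuous function $M$ unbounded on a compact subinterval of $(0,T)$. We conclude that $M(t_0)\le64C_0H(\tau(t_0))$. Together with Lemma \ref{lem:density}, this is \eqref{LY}.

For $f(s)=s^\alpha$, let $\beta:=\frac2{2+d\alpha}$ and $\lambda:=\tau^{-d\beta}$. Since $d\alpha\beta=2-2\beta$, we obtain $M\le C(\tau^{2\beta-2}+\nu/\tau)$. If $\nu\tau\le\tau^{2\beta}$, the first part of Lemma \ref{lem:density} gives $m\le C\tau^{-d\beta}$. Otherwise $M\le C\nu/\tau$, and the second part gives $m\le C(1+(\nu\tau)^{-d/2})$. This proves \eqref{smoothing}.
\end{proof}

\section{Interior regularity and continuity at the endpoints}\label{sec:cont}

From here on $\nu$ is fixed. We call a constant \emph{admissible} if it depends only on $d,\nu,T,g,a,b$ and $f(1)$, apart from dependencies that we indicate. We normalize solutions by $\min u(\cdot,T/2)=0$.

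\begin{lemma}\label{lem:interior}
For each compact interval $J\subset(0,T)$ there is an admissible $C=C(J)$ such that every classical solution satisfies
\[
C^{-1}\le m\le C\qquad\text{and}\qquad|u|+|\nabla u|+|\nabla m|\le C\qquad\text{on }\T\times J .
\]
Each further derivative is bounded there by a constant that depends in addition only on its order and on the restriction of $f$ to $[C^{-1},C]$.
\end{lemma}
\begin{proof}
We may assume $T/2\in J$. Choose $s>0$ such that the closed $s$-neighborhood of $J$ lies in $(0,T)$. There, Theorem \ref{thm:LY} with $\lambda=1$ and \eqref{yz} give $-u_t+\frac12|\nabla u|^2\le C$. Thus $\ddt u(\xi(t),t)\ge-C-\frac12|\xi'(t)|^2$ along any smooth path $\xi$, and the same holds for $w$. Integrating along straight lines, we find for $t\in J$ that
\[
\max u(\cdot,t)\le\min u(\cdot,t+s)+C,\qquad\max w(\cdot,t-s)\le\min w(\cdot,t)+C .
\]
Since $f(m)+g\ge0$, the maximum principle shows that $\min u(\cdot,t)$ and $\max w(\cdot,t)$ are nonincreasing in $t$. So the oscillations of $u(\cdot,t)$ and $w(\cdot,t)$ are at most $C$. The oscillation of $\ell(\cdot,t)$ is then bounded as well, and $\int m=1$ gives the bounds on $m$.

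The normalization, the monotonicity of $\min u$ and $u_t\ge-C$ now bound $|u|$. Hence $\phi$ and $\psi$ are bounded from above and away from zero. We apply this on a slightly larger interval and obtain the remaining claims from interior gradient and Schauder estimates for \eqref{HC}.
\end{proof}

To control the motion near the endpoints, we average the two equations for $m$ and get
\begin{equation}\label{cont}
m_t+\nabla\cdot(mv)=0,\qquad v:=-\tfrac12\nabla(u+w).
\end{equation}
We write $K:=\int m|v|^2$, $I:=\int m|\nabla\ell|^2$, $F(s):=\int_0^sf$ and $t_1:=\min\{1,T/2\}$. The Wasserstein distances are denoted by $W_p$.

\begin{lemma}\label{lem:flux}
Let $\beta_*:=\min\{\frac12,\frac2{2+db}\}$. There is an admissible $C$ such that, for every classical solution, the energy
\begin{equation}\label{energy}
E:=\frac K2-\frac{\nu^2}2I-\int F(m)-\int gm
\end{equation}
is constant in time with $|E|\le C$, and
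\begin{equation}\label{flux}
M+K\le C\tau^{2\beta_*-2},\qquad W_2\big(m(\cdot,s),m(\cdot,t)\big)\le Ct^{\beta_*}\quad\text{for }0<s<t\le t_1 .
\end{equation}
The corresponding bound on $W_2$ holds near $t=T$. If $f(s)\le A(1+s^{2/d})$, then \eqref{flux} holds with $\frac12$ in place of $\beta_*$ and with $C=C(A)$.
\end{lemma}
\begin{proof}
We can write $E=\int\big(\frac12m|\nabla u|^2+\nu\nabla m\cdot\nabla u-F(m)-gm\big)$. By \eqref{mfg}, its variations with respect to $m$ and $u$ are $u_t$ and $-m_t$. So $E$ is constant, and Lemma \ref{lem:interior} at $t=T/2$ gives $|E|\le C$. From $F(m)\le mf(m)$ and \eqref{sum} we obtain
\[
K\le\nu^2I+2\int mf(m)+C\le\int m(y+z)+C\le2M+C .
\]
We bound $M$ by Theorem \ref{thm:LY} with $\lambda=\tau^{-2d/(2+db)}$, using $f(\lambda)\le f(1)\lambda^b$. For the last claim we take $\lambda=\tau^{-d/2}$ instead. Finally, \eqref{cont} implies $W_2(m(\cdot,s),m(\cdot,t))\le\int_s^t\sqrt K$.
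\end{proof}

Let $f(s)=s^\alpha$ and $b=\alpha$, and suppose that $m_0$ is a Dirac mass. By \eqref{flux}, half of the mass of $m(\cdot,t)$ lies in a ball of radius $Ct^{\beta_*}$. Hence $\|m(\cdot,t)\|_\infty\ge ct^{-d\beta_*}$, which matches \eqref{smoothing}. Likewise $\int m^{\alpha+1}\ge ct^{-d\alpha\beta_*}$, so the congestion cost $\iint F(m)$ is infinite when $\alpha\ge2/d$.

\section{Approximate solutions and construction of a solution}\label{sec:constr}

We first treat regular marginals and slowly growing couplings. We use Fortet's theorem (cf.\ \cite{Fortet}, \cite{CGP}): if $k$ is continuous and positive on $\T\times\T$ and $\mu_0,\mu_T$ are continuous positive probability densities, then there is exactly one pair of continuous positive functions $\phi_0,\psi_T$ with $\int\phi_0=1$ and
\begin{equation}\label{fortet}
\phi_0(x)\int k(x,x')\psi_T(x')\dd x'=\mu_0(x),\qquad\psi_T(x')\int\phi_0(x)k(x,x')\dd x=\mu_T(x').
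\end{equation}

\begin{lemma}\label{lem:approx}
Suppose that $f(s)\le A(1+s^{1/d})$, and let $\mu_0,\mu_T$ be smooth positive probability densities. Then there is a classical solution that is continuous on $\T\times[0,T]$ and satisfies $m(\cdot,0)=\mu_0$ and $m(\cdot,T)=\mu_T$.
\end{lemma}
\begin{proof}
For $V\in X:=C^0(\T\times[0,T])$ put $q(V):=\frac1{2\nu}\int_0^T\|V(\cdot,t)\|_\infty\dd t$. Let $k$ be the kernel that propagates the first equation of \eqref{HC} from time $0$ to time $T$. By the Feynman--Kac formula, $k$ is continuous and lies between $e^{-q(V)}$ and $e^{q(V)}$ times the heat kernel.

Let $\phi,\psi$ be the mild solutions of \eqref{HC} with the data $\phi_0,\psi_T$ from \eqref{fortet}. Then $\phi\psi$ equals $\mu_0$ at $t=0$ and $\mu_T$ at $t=T$. Starting from $\int\phi_0=1$, we obtain two-sided bounds successively for $\phi(\cdot,T)$, $\psi_T$, $\psi(\cdot,0)$ and $\phi_0$. By comparison,
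\begin{equation}\label{twosided}
C^{-1}\le\phi,\psi\le C\qquad\text{on }\T\times[0,T],
\end{equation}
where $C$ depends on $V$ only through an upper bound for $q(V)$.

Define $\mathcal T(V):=f(\phi\psi)+g$. If $V$ ranges over a bounded subset of $X$, then $\phi(\cdot,T)$ and $\psi(\cdot,0)$ are bounded in $C^1(\T)$ by parabolic smoothing. By \eqref{fortet}, so are $\psi_T$ and $\phi_0$. Hence $\phi$ and $\psi$ are uniformly H\"older continuous on $\T\times[0,T]$, and $\mathcal T\colon X\to X$ is compact. It is continuous because of this compactness and the uniqueness in \eqref{fortet}.

Suppose that $V=\sigma\mathcal T(V)$ with $\sigma\in(0,1]$. By parabolic regularity, $u:=-2\nu\log\psi$ and $m:=\phi\psi$ form a classical solution for the pair $(\sigma f,\sigma g)$. Since $\sigma f$ satisfies \eqref{F} with the same $a$ and $b$, Theorem \ref{thm:LY} with $\lambda=\tau^{-d/2}$ gives $M\le C/\tau$, uniformly in $\sigma$ and $V$. Lemma \ref{lem:density} then gives $m\le C\tau^{-d/2}$, and therefore $0\le V\le C\tau^{-1/2}$. So $q(V)\le C$, and \eqref{twosided} bounds $V$ in $X$. Schaefer's theorem now provides a fixed point of $\mathcal T$, which gives the desired solution.
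\end{proof}

The estimates of Section \ref{sec:cont} allow us to remove both restrictions at once.

\begin{lemma}\label{lem:exist}
For all probability measures $m_0,m_T$ there is a classical solution satisfying \eqref{traces}.
\end{lemma}
\begin{proof}
Let $a_0:=\min\{a,1/d\}$, and let $\eta\colon[0,\infty)\to[0,1]$ be smooth with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For integers $j\ge1$, define $f_j$ by $f_j=f$ on $[0,j]$ and
\[
\frac{sf_j'(s)}{f_j(s)}=\eta(s/j)\frac{sf'(s)}{f(s)}+\big(1-\eta(s/j)\big)a_0\qquad\text{for }s>0 .
\]
Then $f_j$ satisfies \eqref{F} with $a_0$ and $b$, and $f_j(s)\le A_j(1+s^{1/d})$ for some $A_j$. Let $(u_j,m_j)$ be the normalized solution from Lemma \ref{lem:approx} for the coupling $f_j$ and the marginals $e^{\Delta/j}m_0$ and $e^{\Delta/j}m_T$.

Admissible constants do not depend on $j$. By Lemma \ref{lem:interior}, a subsequence converges in $C^\infty_{\mathrm{loc}}(\T\times(0,T))$ to a classical solution $(u,m)$ of \eqref{mfg}. By Lemma \ref{lem:flux}, $W_2(e^{\Delta/j}m_0,m_j(\cdot,t))\le Ct^{\beta_*}$ for $t\le t_1$. In the limit we get $W_2(m_0,m(\cdot,t))\le Ct^{\beta_*}$. The same argument applies at $t=T$.
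\end{proof}

\section{Uniqueness}\label{sec:unique}

Let $(u_1,m_1)$ and $(u_2,m_2)$ be classical solutions, and set
\[
\rho:=u_1-u_2,\qquad\delta(t):=\|m_1(\cdot,t)-m_2(\cdot,t)\|_{L^1}.
\]
Constants may now depend on these solutions. As $\rho$ may be unbounded, we use a truncated form of the Lasry--Lions argument (cf.\ \cite{LL}, and \cite{Por15} for the use of truncations).

\begin{lemma}\label{lem:criterion}
If $\liminf_{t\searrow0}\delta(t)=\liminf_{t\nearrow T}\delta(t)=0$, then $m_1=m_2$ and $\rho$ is constant.
\end{lemma}
\begin{proof}
Let $L_i$ be the operator $L$ belonging to $u_i$. Then
\[
L_1\rho=f(m_1)-f(m_2)+\tfrac12|\nabla\rho|^2,\qquad L_2\rho=f(m_1)-f(m_2)-\tfrac12|\nabla\rho|^2 .
\]
For smooth $\Theta$ with $\nu|\Theta''|\le\frac14\Theta'$, identity \eqref{dual} yields
\begin{align}
-\ddt\int\Theta(\rho)(m_1-m_2)&=\int\Theta'(\rho)\big(f(m_1)-f(m_2)\big)(m_1-m_2)\notag\\
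&\quad+\int|\nabla\rho|^2\Big[\tfrac12\Theta'(\rho)(m_1+m_2)-\nu\Theta''(\rho)(m_1-m_2)\Big]\notag\\
&\ge\frac14\int\Theta'(\rho)(m_1+m_2)|\nabla\rho|^2 .\label{LLid}
\end{align}
We choose $\Theta(r)=\tanh\frac r{8\nu}$. Then $|\int\Theta(\rho)(m_1-m_2)|\le\delta$, so integration in time gives $\nabla\rho\equiv0$. Now $m_1$ and $m_2$ solve the same linear Fokker--Planck equation. Hence $\delta$ is nonincreasing and must vanish. The first equation of \eqref{mfg} then gives $\rho_t\equiv0$.
\end{proof}

If $f$ grows at most like $s^{2/d}$, diffusion mixes the two solutions by a definite amount on each dyadic time interval. This gives the hypothesis of the previous lemma for arbitrary measures.

\begin{lemma}\label{lem:critical}
If $f(s)\le A(1+s^{2/d})$ and both solutions have the initial trace $m_0$, then $\liminf_{t\searrow0}\delta(t)=0$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:density} and \ref{lem:flux}, there is $C_1$ such that, for $t\le t_1$,
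\begin{equation}\label{critb}
0\le f(m_i)+g\le C_1/t\qquad\text{and}\qquad W_1\big(m_1(\cdot,t),m_2(\cdot,t)\big)\le C_1\sqrt t .
\end{equation}

\emph{Step 1: We have $|\nabla u_i|\le Ct^{-1/2}$ for $t\le t_1$.} We double the variables as in \cite{PP}. Extend $u=u_i$ periodically to $\R^d$, fix $c>\|\nabla u(\cdot,t_1)\|_\infty$, and set
\[
\omega(r,t):=cr+\int_t^{t_1}\frac{C_1}s\operatorname{erf}\Big(\frac r{4\sqrt{\nu(s-t)}}\Big)\dd s .
\]
Then $\omega(0,t)=0$, and $\omega_t=-4\nu\omega_{rr}-C_1/t$ for $r>0$. Suppose that
\[
u(x,t)-u(x',t)-\omega(|x-x'|,t)-\varepsilon(t_1-t)
\]
has a positive supremum over $\R^d\times\R^d\times[t_*,t_1]$ for some $\varepsilon,t_*>0$. By periodicity it is attained, at a point with $x\ne x'$ and $t<t_1$. There the time derivative is nonpositive and $\nabla u(x,t)=\nabla u(x',t)$. We also have $\Delta u(x,t)-\Delta u(x',t)\le4\omega_{rr}$, as one sees by varying $x$ and $x'$ oppositely along $x-x'$ and equally in the orthogonal directions. But then \eqref{mfg} and \eqref{critb} show that the time derivative is at least $\varepsilon$, a contradiction. Thus $u(x,t)-u(x',t)\le\omega(|x-x'|,t)\le Ct^{-1/2}|x-x'|$.

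\emph{Step 2: The drifts are close.} By Step 1 and \eqref{critb}, $\int\rho\,(m_1-m_2)$ is bounded on $(0,t_1]$. So \eqref{LLid} with $\Theta(r)=r$ gives $\int_0^{t_1}\int m_1|\nabla\rho|^2<\infty$. For $t\le t_1/2$, let $n$ solve
\[
n_s=\nu\Delta n+\nabla\cdot(n\nabla u_2)\quad\text{for }s\in(t,2t),\qquad n(\cdot,t)=m_1(\cdot,t).
\]
Then
\[
\frac{\mathrm d}{\mathrm ds}\int m_1\log\frac{m_1}n=-\nu\int m_1\Big|\nabla\log\frac{m_1}n\Big|^2-\int m_1\nabla\rho\cdot\nabla\log\frac{m_1}n\le\frac1{4\nu}\int m_1|\nabla\rho|^2 .
\]
By Pinsker's inequality, $\|(m_1-n)(\cdot,2t)\|_{L^1}\to0$ as $t\searrow0$.

\emph{Step 3: Mixing.} Suppose that $\delta(t)\ge\delta_0>0$ for all small $t$. The positive and negative parts of $(m_1-m_2)(\cdot,t)$ each have mass $\delta(t)/2$. By \eqref{critb} and Kantorovich duality, they have a coupling $\pi$ with $\int|x-x'|\dd\pi\le C_1\sqrt t$. Pairs with $|x-x'|\le4C_1\sqrt t/\delta_0$ therefore carry $\pi$-mass at least $\delta_0/4$.

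Let $p(x,\cdot)$ be the transition density of the equation for $n$ from time $t$ to time $2t$. After parabolic rescaling to the interval $(1,2)$, its drift is bounded independently of $t$ by Step 1. The Gaussian lower bound for equations with bounded drift \cite{Aronson} thus gives $\eta>0$, independent of $t$, such that $\|p(x,\cdot)-p(x',\cdot)\|_{L^1}\le2-\eta$ for all these pairs. Consequently,
\[
\|(n-m_2)(\cdot,2t)\|_{L^1}\le\int\|p(x,\cdot)-p(x',\cdot)\|_{L^1}\dd\pi\le\delta(t)-\frac{\eta\delta_0}4 .
\]
With Step 2 we get $\delta(2t)\le\delta(t)-\eta\delta_0/8$ for all small $t$. This contradicts $0\le\delta\le2$.
\end{proof}

For faster growth, congestion dominates diffusion near an atom. We use a virial identity to show that every solution approaches the same inviscid self-similar profile there. For $d=1$ this is the profile of \cite{CMP}.

\begin{lemma}\label{lem:atoms}
If $f(s)=s^\alpha$ with $\alpha>2/d$ and both solutions have the same finitely supported initial trace $m_0$, then $\liminf_{t\searrow0}\delta(t)=0$.
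\end{lemma}
\begin{proof}
Let $(u,m)$ be either solution. We put $\kappa:=d\alpha/2>1$, $\beta:=\frac1{1+\kappa}<\frac12$ and $P:=\alpha F$. By Lemmas \ref{lem:density} and \ref{lem:flux} with $b=\alpha$, for $t\le t_1$ we have
\begin{equation}\label{atomb}
m\le Ct^{-d\beta},\qquad f(m)+K\le Ct^{2\beta-2},\qquad W_2(m_0,m(\cdot,t))\le Ct^\beta .
\end{equation}
Adding the equations for $u$ and $w$, taking the gradient and using \eqref{cont}, we obtain the momentum balance
\begin{equation}\label{mom}
(mv)_t+\nabla\cdot(mv\otimes v)=\nabla P(m)+m\nabla g-\nu^2\nabla\cdot(mD^2\ell).
\end{equation}

\emph{Step 1: Second derivatives.} Let
\[
h:=\int m\,\Delta(u+w),\qquad B:=\int m\big(|D^2u|^2+|D^2w|^2+2\gamma|\nabla\ell|^2\big),\qquad Q:=\int m|D^2\ell| .
\]
Lemma \ref{lem:coop} and \eqref{dual} give $h'=B-2\int m\Delta g$. This is the analogue of the convexity of the entropy along Schr\"odinger bridges \cite{Leonard}. Since $h^2\le2dB$, testing with the square of a cutoff function $\zeta(t)$ yields $\int\zeta^2B\dd t\le C\int(\zeta^2+\zeta'^2)\dd t$. Moreover, $Q^2\le CB$ and $I=-\int m\Delta\ell\le\sqrt d\,Q$. For small $r>0$ it follows that
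\begin{equation}\label{boch}
\int_r^{2r}B\dd t\le\frac Cr\qquad\text{and}\qquad\int_r^{2r}Q\dd t\le C .
\end{equation}

\emph{Step 2: The velocity.} Let $\Sigma$ be the support of $m_0$ and $\varphi:=\vartheta(\operatorname{dist}(\cdot,\Sigma)^2)$. Here $\vartheta$ is smooth, concave and nondecreasing, equals the identity near $0$, and becomes constant so early that $\varphi$ is smooth. Then
\[
D^2\varphi\le2\,\mathrm{Id},\qquad|\nabla\varphi|^2\le4\varphi,\qquad|\Delta\varphi-2d|\le C\varphi .
\]
Put $R(t):=(\int m\varphi)^{1/2}$. The first and last bounds in \eqref{atomb} give $ct^\beta\le R\le Ct^\beta$ for small $t$. Since $2RR'=\int mv\cdot\nabla\varphi$, we have
\[
0\le D:=\int m\Big|v-\frac{R'}{2R}\nabla\varphi\Big|^2\le K-R'^2 .
\]
By \eqref{energy}, $d\int P(m)=2\kappa\int F(m)\ge\kappa K-C(1+Q)$. By \eqref{atomb}, $\int P(m)\varphi\le Ct^{4\beta-2}$. Testing \eqref{mom} with $\frac12\nabla\varphi$ therefore gives
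\[
(RR')'\le(1-\kappa)K+e,\qquad e:=C(Q+t^{4\beta-2}),
\]
and hence
\[
(R^\kappa R')'+(\kappa-1)R^{\kappa-1}D\le R^{\kappa-1}e .
\]
Now $R^{\kappa-1}$ is comparable to $t^{1-2\beta}$, so the right-hand side is integrable near $t=0$ by \eqref{boch}. Also $|R^\kappa R'|\le R^\kappa\sqrt K\le C$. It follows that $t^{1-2\beta}D$ is integrable near $0$, and that $R^\kappa R'$ has a limit $c_0$ as $t\searrow0$. Then $R^{\kappa+1}/t\to(\kappa+1)c_0$, and the lower bound on $R$ shows that $c_0>0$. We conclude that
\begin{equation}\label{selfsim}
\frac{tR'(t)}{R(t)}\to\beta\quad\text{as }t\searrow0,\qquad r^{1-2\beta}\int_r^{2r}D\dd t\to0\quad\text{as }r\searrow0 .
\end{equation}

\emph{Step 3: The profile.} Consider an atom of mass $\mu$, which we place at the origin. On $\R^d\times(1,2)$ define
\[
m^r(x,t):=r^{d\beta}m(r^\beta x,rt),\qquad v^r(x,t):=r^{1-\beta}v(r^\beta x,rt),\qquad\bar v(x,t):=\frac{\beta x}t .
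\]
On bounded subsets, \eqref{atomb}, \eqref{boch} and \eqref{selfsim} give, as $r\searrow0$,
\[
m^r\le C,\qquad\iint\big|\nabla(m^r)^{\frac{\alpha+1}2}\big|^2\le C,\qquad\iint m^r|v^r-\bar v|^2\to0 .
\]
So $m^r$ is bounded in $L^2((1,2);H^\sigma_{\mathrm{loc}})$ for some $\sigma>0$, and $m^r_t=-\nabla\cdot(m^rv^r)$ is bounded in $L^2((1,2);H^{-1}_{\mathrm{loc}})$. By the Aubin--Lions lemma, every sequence $r\searrow0$ has a subsequence along which $m^r$ converges in $L^1$ on bounded subsets to some bounded function $\bar m$.

In the rescaled form of \eqref{mom}, the term containing $g$ is $O(r^{2-\beta})$. The viscous term is the divergence of a tensor whose local $L^1$ norm is at most $Cr^{1-2\beta}\int_r^{2r}Q\dd t\to0$. In the limit we obtain $\bar m_t+\nabla\cdot(\bar m\bar v)=0$ and
\[
\nabla P(\bar m)=(\bar m\bar v)_t+\nabla\cdot(\bar m\bar v\otimes\bar v)=-\beta(1-\beta)\,\bar m\,\frac x{t^2}.
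\]
For almost every $t$, the function $P(\bar m(\cdot,t))$ is thus locally Lipschitz and nonincreasing along rays from the origin. Its positivity set is therefore connected, and $\nabla\bar m^\alpha=-\beta(1-\beta)x/t^2$ holds on that set.

Since $R\le Ct^\beta$, the mass of $m(\cdot,rt)$ at distance more than $\Lambda r^\beta$ from $\Sigma$ is at most $C\Lambda^{-2}$, for each fixed $\Lambda$ and all small $r$. Together with $m(\cdot,rt)\rightharpoonup m_0$, this gives $\int_{\R^d}\bar m(\cdot,t)=\mu$. Hence
\[
\bar m(x,t)=t^{-d\beta}\Big(c_\mu-\frac{\beta(1-\beta)}2\,\frac{|x|^2}{t^{2\beta}}\Big)_+^{1/\alpha},
\]
where $c_\mu$ is determined by the mass.

This limit is the same for all subsequences and for both solutions. Using it at each atom, and the bound $C\Lambda^{-2}$ away from the atoms, we find that $\int_1^2\delta(rt)\dd t\to0$ as $r\searrow0$.
\end{proof}

It remains to put the pieces together.

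\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence is Lemma \ref{lem:exist}. By Lemma \ref{lem:flux}, the density of any classical solution is Cauchy with respect to $W_2$ at both endpoints, so the limits in \eqref{traces} exist.

Now let two classical solutions have the same traces. In case (a), which includes case (b) when $\alpha\le2/d$, Lemma \ref{lem:critical} gives $\liminf_{t\searrow0}\delta(t)=0$. In the remaining part of case (b), Lemma \ref{lem:atoms} gives the same. Time reversal yields $\liminf_{t\nearrow T}\delta(t)=0$, and Lemma \ref{lem:criterion} finishes the proof.
\end{proof}

\end{document}
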